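\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\Tset}{\mathbb{T}}
\newcommand{\Pset}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
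\newcommand{\bK}{\mathbf{K}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}
\title[Fej\'er-Riesz factorizations without stability]{Fej\'er-Riesz factorizations without stability and the moments that detect them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the strictly positive trigonometric polynomials $Q$ of degree $n$, in any number of variables, which can be written as $|p|^2$, with no restriction on the zeros of the polynomial $p$. The criterion uses the moments of $1/Q$ up to level $2n$. This level is optimal: no semialgebraic condition at level $2n-1$ can replace it in three or more variables, even for stable $p$, or in two variables when the degrees are even. On the bi-circle we prove that the moments of $1/|p|^2$ up to the degree of $p$ are algebraically independent whenever the winding numbers of $p$ form an interior point of its degree rectangle. Hence the characterization of Geronimo and Iliev, which covers the boundary points, has no algebraic analog at any other point. We also extend their characterization to matrix-valued functionals.
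\end{abstract}

\maketitle

\section{Introduction}\label{se1}

In one variable, every positive trigonometric polynomial is the squared modulus of a polynomial. This lemma of Fej\'er and Riesz underlies the Bernstein-Szeg\H{o} solution of the trigonometric moment problem and the design of autoregressive filters. In several variables the identity
\begin{equation}\label{1.1}
Q=|p|^2\quad\text{on the torus}
\end{equation}
is exceptional, and the problem is to recognize the polynomials $Q$ for which it holds.

For $Q$ of degree $(n,m)$ on the bi-circle, Geronimo and Woerdeman \cite{GW1} solved this problem when $p$ is required to be stable. Their answer is a rank condition on the moments $c_{k,l}$ of $1/Q$ with $|k|\le n$, $|l|\le m$. It was extended to operator coefficients in \cite{GW2}, and to polynomials with zeros on the torus by Knese \cite{Kn}. Geronimo and Iliev \cite[Theorems 2.3 and 2.4]{GI} weakened stability to the requirement that $p(z,w)\neq0$ for $|z|=1$, $|w|\le1$. In the coordinate-free form found by Geronimo, Iliev and Knese \cite{GIK}, their condition reads
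\begin{equation}\label{1.2}
AT^jB=0\quad\text{for }j=0,1,\dots,n-1,
\end{equation}
where the matrices $A$, $T$, $B$ are recurrence coefficients built from the same moments. For more variables, Dritschel and Woerdeman \cite{DW} gave operator-theoretic conditions for outer factorizations. Geronimo, Woerdeman and Wong \cite{GWW} found a transcendental moment in a three-variable example and remarked that polynomial conditions should not be expected there.

In this paper we remove both the stability hypothesis and the restriction to two variables, and we determine how many moments this costs.
\begin{itemize}
\item[(i)] Theorem~\ref{th2.1} decides \eqref{1.1} for every strictly positive $Q$ from the moments up to twice its degree. For stable factors the test is a single set of orthogonality relations, see Theorem~\ref{th2.2}.
\item[(ii)] The doubling cannot be avoided. By Theorem~\ref{th2.3}, every semialgebraic test with one layer of moments removed fails in three or more variables, and in two variables for even degrees.
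\item[(iii)] The most desirable extension of \cite{GI} would keep the moments $|k|\le n$, $|l|\le m$ and drop the condition on the zeros. Theorem~\ref{th2.4} shows that none exists once $n,m\ge2$. Outside the range of \cite{GI} and its symmetric images, these moments satisfy no polynomial identity at all.
\end{itemize}
There is one direction in which \eqref{1.2} does extend with no additional moments, namely to matrix-valued functionals. This is Theorem~\ref{th2.6}, whose proof is also a short route to the theorem in \cite{GI}.

The paper is organized as follows. Section~\ref{se2} fixes the notation and states the results, and Section~\ref{se3} collects three lemmas. In Section~\ref{se4} we prove the criteria and their optimality. The criterion in Theorem~\ref{th2.1} adapts known algebra: the description of irreducible factors by closed differential forms, due to Ruppert \cite{R} and Gao \cite{Ga} (see Shaker \cite{Sh} for more variables), and Hermite's trace form. The lower bound in three variables uses the example in \cite{GWW}. In Section~\ref{se5} we regard the moments as periods of the curve $p=0$ and prove their independence by a monodromy argument. Section~\ref{se6} treats the matrix-valued case, and Section~\ref{se7} contains an example.

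\section{Statement of results}\label{se2}
\subsection{Basic notations}\label{ss2.1}
Let $\sigma$ be normalized Lebesgue measure on $\Tset^d$, and let $\cR$ be the ring of Laurent polynomials in $z=(z_1,\dots,z_d)$. We write $z_j=e^{i\theta_j}$, $\partial_j=\partial/\partial\theta_j$, $D_j=z_j\,\partial/\partial z_j$ and $\nabla=(\partial_1,\dots,\partial_d)$. For $f\in\cR$ we put $f^*(z)=\overline{f(1/\bar z)}$, so that $f^*=\bar f$ on $\Tset^d$. Inequalities between multi-indices are coordinatewise, and
$$\Pi^n=\Span\{z^k:-n\le k\le n\},\qquad \cP_n=\Span\{z^k:0\le k\le n\}.$$
The degree of $f$ is the least $n$ with $f\in\Pi^n$. When $d=2$ the variables are $(z,w)$ and the degree is written $(n,m)$.

Throughout, \emph{positive} means strictly positive on the torus. For a positive $Q\in\cR$ we set
$$\cL(f)=\int_{\Tset^d}\frac{f}{Q}\,d\sigma,\qquad \langle f,g\rangle=\cL(fg^*),\qquad c_k=\cL(z^{-k}).$$
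The \emph{moments of level $N$} of $Q$ are the $c_k$ with $-N\le k\le N$. A \emph{condition of level $N$} is a finite Boolean combination of polynomial equations and inequalities in their real and imaginary parts. By the Tarski-Seidenberg theorem, allowing quantifiers over finitely many real unknowns gives nothing more. Thus rank conditions, matrix completion problems and identities among recurrence coefficients are all of this type. In particular, \eqref{1.2} is a condition of level $(n,m)$.

We call $Q$ a \emph{Hermitian square} if \eqref{1.1} holds for a polynomial $p$. If $Q\in\Pi^n$, then after dividing $p$ by a monomial we have $p\in\cP_n$. For $p\in\cR$ without zeros on $\Tset^d$, the \emph{order} $\nu\in\Zset^d$ is the vector of winding numbers
$$\nu_j=\int_{\Tset^d}\frac{D_jp}{p}\,d\sigma .$$
If $p\in\cP_n$, then $\nu_j$ counts the zeros in $|z_j|<1$ when the other variables are fixed on $\Tset$, so $0\le\nu\le n$. Applying the argument principle one variable at a time, we see that $p$ is \emph{stable} (nonzero on the closed polydisk) if and only if $\nu=0$. For $d=2$, the hypothesis of \cite{GI} is that $\nu_2=0$. Replacing $p$ by $z^nw^mp^*$ and exchanging the variables, we obtain from it all orders on the boundary of $[0,n]\times[0,m]$.

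\subsection{Main results}\label{ss2.2}
Let $Q$ be positive of degree $n$, and let $Q_0=Q/\gcd(Q,\partial_1Q,\dots,\partial_dQ)$. Denote by $\cV$ the real vector space of all vectors $\omega=(\omega_1,\dots,\omega_d)$ of rational functions which are real on $\Tset^d$ and satisfy
\begin{equation}\label{2.1}
Q\omega_j\in\Pi^n,\qquad Q_0\omega_j\in\cR,\qquad \partial_i\omega_j=\partial_j\omega_i,\qquad \cL(Q\omega_j)=0
\end{equation}
for all $i,j$. The last two requirements say that $Q\omega$ is orthogonal, with respect to $\cL$, to all divergence-free vectors of trigonometric polynomials. We will see that for $\omega,\omega'\in\cV$ there is a unique $\omega''\in\cV$ with
\begin{equation}\label{2.2}
Q_0\,(\omega_j\omega'_j+\partial_j\omega''_j)\in\cR\quad\text{for all }j.
\end{equation}
Let $M_\omega$ be the linear map $\omega'\mapsto\omega''$. The map $M_{\nabla Q/Q}$ has positive integer eigenvalues, and we let $\cV_{\rm odd}$ be the sum of its eigenspaces for the odd ones. Define the quadratic form
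$$\cS(\omega)=\tr M_\omega^2,\qquad \omega\in\cV_{\rm odd}.$$
Its signature is the number of positive squares minus the number of negative squares.

\begin{Theorem}[Fej\'er-Riesz without stability]\label{th2.1}
For a positive trigonometric polynomial $Q$ of degree $n$ on $\Tset^d$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $Q$ is a Hermitian square.
\item[(ii)] There is $p\in\cP_n$ with $\langle z^kp,p\rangle=\delta_{k,0}$ for $-n\le k\le n$.
\item[(iii)] The form $\cS$ has signature zero.
\end{itemize}
Moreover, $\cS$ is obtained from the moments of level $2n$ by rational operations.
\end{Theorem}
All factors $p$, together with their orders, can be read off from the common eigenvectors of the maps $M_\omega$, see Remark~\ref{re4.2}. For stable factors there is a more direct test of the same level.

\begin{Theorem}\label{th2.2}
Let $Q\in\Pi^n$ be positive, and let $\phi\in\cP_n$ be a unit vector orthogonal to $z^k$ for $0\le k\le n$, $k\ne0$. Then $Q=|p|^2$ with $p$ stable if and only if
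\begin{equation}\label{2.3}
\langle\phi,z^k\rangle=0\quad\text{whenever $-n\le k\le 2n$ and some $k_j$ is positive.}
\end{equation}
In this case we can take $p=\phi$.
\end{Theorem}

The next theorem shows that the level $2n$ cannot be lowered.

\begin{Theorem}[Optimality of the level]\label{th2.3}\leavevmode
\begin{itemize}
\item[(a)] Let $d\ge3$, and suppose that $N_j<2n_j$ for $j=1,2,3$. Every condition of level $N$ which holds for $|p|^2$ for all stable $p\in\cP_n$ also holds for some positive $Q\in\Pi^n$ which is not a Hermitian square.
\item[(b)] Let $d=2$, $n,m\ge2$ and $N=(4\lfloor n/2\rfloor-1,\,4\lfloor m/2\rfloor-1)$. Every condition of level $N$ which holds for all positive Hermitian squares in $\Pi^{n,m}$ also holds for some positive $Q\in\Pi^{n,m}$ which is not one.
\end{itemize}
\end{Theorem}
For even $n$ and $m$, the level in (b) is $(2n-1,2m-1)$. In an odd coordinate it is $2n-3$, and we do not know whether $2n-2$ or $2n-1$ suffices there.

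At the level used in \cite{GI} a much stronger statement holds, separately for each order.

\begin{Theorem}\label{th2.4}
Let $0<\nu_1<n$ and $0<\nu_2<m$. On the set of $p\in\cP_{n,m}$ which have no zeros on $\Tset^2$ and have order $\nu$, the $(2n+1)(2m+1)$ functions
$$c_{k,l}=\int_{\Tset^2}\frac{z^{-k}w^{-l}}{|p|^2}\,d\sigma,\qquad |k|\le n,\quad |l|\le m,$$
are algebraically independent over $\Cset$.
\end{Theorem}
Note that these functions depend on only $2(n+1)(m+1)-1$ real parameters. Let $\cM_\nu$ be the set of vectors $(c_{k,l})_{|k|\le n,|l|\le m}$ which arise from polynomials $p\in\cP_{n,m}$ of order $\nu$.

\begin{Corollary}\label{co2.5}
Let $n,m\ge1$ and $0\le\nu\le(n,m)$. The set $\cM_\nu$ is semialgebraic if and only if $\nu$ lies on the boundary of $[0,n]\times[0,m]$. The positive Hermitian squares in $\Pi^{n,m}$ are characterized by a condition of level $(n,m)$ if and only if $\min(n,m)=1$.
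\end{Corollary}

Finally, let $n,m\ge1$, and let $\cL$ be a linear map from $\Pi^{n,m}$ to the $r\times r$ matrices. Put $\cH_{k,l}=\cP_{k,l}\otimes\Cset^r$. We call $\cL$ positive if $\langle fx,gy\rangle=y^\dagger\cL(fg^*)x$ is an inner product on $\cH_{n,m}$. Let $\cG=\cH_{n-1,m}$, and for $s=0,1$ set
\begin{align*}
\cG_s&=w^s\cH_{n-1,m-1},& \cE_s&=\cG\ominus\cG_s,\\
\cU_s&=w^s\cH_{n,m-1}\ominus z\cG_s,& \cY_s&=w^s\cH_{n,m-1}\ominus\cG_s.
\end{align*}
Let $B_s:\cY_s\to\cE_s$ be orthogonal projection. Let $T_s:\cE_s\to\cE_s$ and $A_s:\cE_s\to\cU_s$ be multiplication by $z$ followed by orthogonal projection.

\begin{Theorem}\label{th2.6}
For a positive matrix-valued functional $\cL$ on $\Pi^{n,m}$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] There are $r\times r$ matrix polynomials $P,R$ of degree at most $(n,m)$, invertible for $|z|=1$, $|w|\le1$, such that $PP^\dagger=R^\dagger R$ on $\Tset^2$ and
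$$\cL(f)=\int_{\Tset^2}f\,(PP^\dagger)^{-1}\,d\sigma\quad\text{for }f\in\Pi^{n,m}.$$
\item[(ii)] $A_sT_s^jB_s=0$ for $s=0,1$ and $j=0,1,\dots,nr-1$.
\end{itemize}
\end{Theorem}
For $r=1$ we can take $R=P$. The equations with $s=1$ are then \eqref{1.2}, and by \cite{GIK} they imply those with $s=0$.

\section{Preliminary results}\label{se3}
\subsection{Recovering the weight}
\begin{Lemma}\label{le3.1}
Let $Q\in\Pi^n$ be positive.
\begin{itemize}
\item[(a)] $Q$ is the only $f\in\Pi^n$ with $\cL(z^kf)=\delta_{k,0}$ for $-n\le k\le n$. Thus its coefficients solve a nonsingular linear system whose entries are moments of level $2n$.
\item[(b)] No other positive element of $\Pi^n$ has the same moments of level $n$.
\end{itemize}
\end{Lemma}
\begin{proof}
In (a), $f-Q$ belongs to $\Pi^n$ and is orthogonal to $\Pi^n$. In (b), if $Q'$ has the same moments, then
$$0=\int(Q-Q')\Big(\frac1{Q'}-\frac1Q\Big)d\sigma=\int\frac{(Q-Q')^2}{QQ'}\,d\sigma.\qedhere$$
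\end{proof}

\subsection{An obstruction to semialgebraic conditions}
An irreducible element of $\cR$ is never a Hermitian square.

\begin{Lemma}\label{le3.2}
Let $\cX$ be a finite-dimensional real space of real trigonometric polynomials, containing $1$ and two algebraically independent elements. Suppose that for positive $Q\in\cX$ the moments of level $N$ are fixed linear combinations of continuous real functions $\mu_1(Q),\dots,\mu_t(Q)$. Suppose also that these functions are algebraically independent on a set $\cC$ of positive elements of $\cX$. Then every condition of level $N$ which holds on $\cC$ holds for some positive irreducible $Q\in\cX$.
\end{Lemma}
\begin{proof}
On $\cX$ the condition depends only on the signs of finitely many nonzero polynomials in $\mu_1,\dots,\mu_t$. Their product is nonzero at some point of $\cC$, so the condition holds in a neighborhood of that point in $\cX$.

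A basis of $\cX/\Rset$ defines a map from $(\Cset^*)^d$ to an affine space, whose image has dimension at least two. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{J}, the preimage of a general hyperplane is reduced and irreducible. Thus the elements of $\cX\otimes\Cset$ outside a proper algebraic subset are irreducible, and such elements are dense in $\cX$.
\end{proof}

\subsection{Two transcendence statements}
Both parts of the next lemma are known. For (a) see \cite{GWW}.

\begin{Lemma}\label{le3.3}\leavevmode
\begin{itemize}
\item[(a)] The function $g(s)=\sum_{k\ge0}s^{2k}\sum_{k_1+k_2+k_3=k}\binom{k}{k_1,k_2,k_3}^2$ is transcendental over $\Cset(s)$.
\item[(b)] The complete elliptic integrals $\bK(k)$ and $\bE(k)$ are algebraically independent over $\Cset(k)$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) The inner sum is asymptotic to a positive multiple of $9^k/k$, see \cite[Theorem 4]{RS}. Hence $g$ grows logarithmically as $s\uparrow1/3$, which is impossible for an algebraic function.

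(b) It suffices to work over $\Cset(k^2)$. Put $u=(\bK,\bE)$ and $u'=i(\bK',\bK'-\bE')$. These vectors are linearly independent by Legendre's relation. A loop around $k^2=1$ fixes $u'$ and adds $\pm2u'$ to $u$. A loop around $k^2=0$ fixes $u$ and adds $\pm2u$ to $u'$. A relation satisfied by $u$ is therefore satisfied by all the vectors $(1+4st)u+2su'$ with $s,t\in\Zset$, and these are Zariski dense in $\Cset^2$.
\end{proof}

\section{The criteria and their optimality}\label{se4}
\subsection{Proof of Theorem~\ref{th2.1}}
The equivalence (i)$\Leftrightarrow$(ii) is Lemma~\ref{le3.1}(a) with $f=pp^*$.

The irreducible factors of $Q$ have no zeros on $\Tset^d$. Multiplying by units of $\cR$, we normalize each factor $f$ to have order $0$ and to satisfy $\int\log f\,d\sigma\in2\pi i\Zset$. This determines $f$ uniquely, and
\begin{equation}\label{4.1}
Q=\kappa\prod_{f\in\cF}f^{e_f},\qquad \kappa>0.
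\end{equation}
The map $f\mapsto f^*$ is an involution of $\cF$ with $e_{f^*}=e_f$. By unique factorization,
\begin{equation}\label{4.2}
\text{$Q$ is a Hermitian square}\iff\text{$e_f$ is even whenever $f=f^*$.}
\end{equation}

If $f$ divides $\partial_jf$, the quotient is constant, as we see by comparing exponents. If this happens for all $j$, then $f$ is a monomial. Hence for each $f\in\cF$ there is $j$ with $f\nmid\partial_jf$. It follows that $Q_0=\prod_{f\in\cF} f$ up to a unit.

\begin{Lemma}\label{le4.1}
The vectors $\xi_f=\nabla f/f$, $f\in\cF$, form a basis of $\cV\otimes\Cset$.
\end{Lemma}
\begin{proof}
They satisfy \eqref{2.1}, the last equation because $f$ has order $0$. They are independent since their poles are different.

Conversely, let $\omega$ satisfy \eqref{2.1}. Near a smooth point of $\{f=0\}$ not on the other components, take local coordinates $(f,y)$. The closed form $\sum\omega_j\,d\theta_j$ has at most a simple pole, so it equals
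$$\frac{t(y)\,df+\sum b_i(y)\,dy_i}{f}$$
plus a holomorphic form. In its differential, the terms in $f^{-2}$ give $b_i=0$, and then the terms in $f^{-1}$ give $dt=0$. The set of such points is connected, so $t$ is a constant $t_f$.

Now $h=\omega-\sum t_f\xi_f$ has no poles, which means that $h_j\in\cR$. Since $Qh_j\in\Pi^n$ and $Q$ has degree exactly $n$, each $h_j$ is constant. The last equation in \eqref{2.1} gives $h_j=0$.
\end{proof}

Let $\omega,\omega',\omega''$ have coordinates $t_f,t'_f,t''_f$ in this basis. Along $f=0$,
$$\omega_j\omega'_j+\partial_j\omega''_j=(t_ft'_f-t''_f)\frac{(\partial_jf)^2}{f^2}+O(1/f).$$
So \eqref{2.2} holds exactly when $t''_f=t_ft'_f$ for all $f$. The conjugate of $\xi_f$ on the torus is $\xi_{f^*}$, and therefore $\cV$ consists of the vectors with $t_{f^*}=\overline{t_f}$. This shows that $M_\omega$ is well defined, with eigenvectors $\xi_f$ and eigenvalues $t_f$. For $\omega=\nabla Q/Q$ the eigenvalues are the integers $e_f\le2\sum n_j$. Consequently
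$$\cS(\omega)=\sum_{e_f\text{ odd}}t_f^2 .$$
A factor $f=f^*$ contributes one positive square. A pair $f\ne f^*$ contributes $2(\operatorname{Re}t_f)^2-2(\operatorname{Im}t_f)^2$. The signature of $\cS$ is thus the number of factors $f=f^*$ of odd multiplicity, and \eqref{4.2} gives (i)$\Leftrightarrow$(iii).

Finally, Lemma~\ref{le3.1}(a) gives $Q$ from the moments of level $2n$. The greatest common divisor, the linear systems \eqref{2.1} and \eqref{2.2}, and the kernels of $M_{\nabla Q/Q}-e$ for odd $e\le2\sum n_j$ require only rational operations. \qed

\begin{Remark}\label{re4.2}
The vectors $\xi_f$ are the common eigenvectors of the maps $M_\omega$, normalized by $M_\xi\xi=\xi$. Choose nonnegative integers $a_f$ with $a_f+a_{f^*}=e_f$. The linear system $\nabla u=u\sum a_f\xi_f$ has a one-dimensional space of solutions $u\in\Pi^n$, spanned by $\prod f^{a_f}$. If $-\nu_j$ is the least exponent of $z_j$ in $u$, then a constant multiple of $z^\nu u$ is a factor $p\in\cP_n$ of order $\nu$. All factors in $\cP_n$ arise in this way, so we can also decide whether there is one of any prescribed order.
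\end{Remark}

\subsection{Proof of Theorem~\ref{th2.2}}
Suppose that $Q=|p|^2$ with $p$ stable. Then $p\in\cP_n$, $\|p\|=1$, and $\langle z^k,p\rangle=\int z^kp^{-1}\,d\sigma=0$ if some $k_j$ is positive. Hence $\phi$ is a unimodular multiple of $p$, and \eqref{2.3} holds.

Conversely, assume \eqref{2.3}. If $-n\le k\le n$ and some $k_j$ is positive, then every monomial of $z^k\phi$ is among those in \eqref{2.3}, so $\langle z^k\phi,\phi\rangle=0$. Conjugation gives the same for $-k$. By Lemma~\ref{le3.1}(a), $Q=|\phi|^2$. The order of $\phi$ is then $\nu_j=\langle D_j\phi,\phi\rangle$, which vanishes because $D_j\phi\in\cP_n$ has no constant term. Thus $\phi$ is stable. \qed

\subsection{Proof of Theorem~\ref{th2.3}(a)}
Put $x_j=z_j^{n_j}$ for $j=1,2,3$, and let
$$\psi=x_1x_2+x_1x_3+x_2x_3,\qquad \cX=\Span_\Rset\{1,\ \psi+\psi^*,\ \psi\psi^*\}\subset\Pi^n.$$
The last two generators are algebraically independent, since $\psi\psi^*$ is nonconstant and invariant under $x\mapsto tx$, while $\psi+\psi^*$ is not invariant.

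The elements of $\cX$ are functions of $x$ which are invariant under permutations, under $x\mapsto-x$ and under $x\mapsto1/x$. Since $N_j<2n_j$, each moment of level $N$ of a positive $Q\in\cX$ is either zero or one of the real numbers
$$\mu_0=\cL(1),\qquad \mu_1=\cL(x_1x_2),\qquad \mu_2=\cL(x_1/x_2).$$
Let $\cC$ consist of the polynomials $\tau|1-s\psi|^2$ with $\tau>0$ and $0<s<1/3$. Here $1-s\psi$ is stable, so $\langle1-s\psi,x_1x_2\rangle=0$ and $\langle1-s\psi,1\rangle=1/\tau$. Expanding $(1-s\psi)^{-1}$ in a geometric series computes $\mu_0$. We obtain
$$\mu_1=s(\mu_0+2\mu_2),\qquad \mu_0-3s\mu_1=\frac1\tau,\qquad \mu_0=\frac{g(s)}{\tau},$$
with $g$ as in Lemma~\ref{le3.3}(a). Since $\mu_0+2\mu_2=\|\psi\|^2/3>0$, the field generated by the functions $\mu_0,\mu_1,\mu_2$ on $\cC$ contains $s$, $\tau$ and $g(s)$. It has transcendence degree three, and Lemma~\ref{le3.2} completes the proof. \qed

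\subsection{Proof of Theorem~\ref{th2.3}(b)}
Put $x=z^{\lfloor n/2\rfloor}$, $y=w^{\lfloor m/2\rfloor}$, $X=x+1/x$, $Y=y+1/y$ and $h=XY$. Let
$$\cX=\Span_\Rset\{1,\ h,\ h^2,\ X^2+Y^2\}\subset\Pi^{n,m}.$$
The elements $h$ and $X^2+Y^2$ are algebraically independent. For positive $Q\in\cX$, the moments of level $N$ are fixed linear combinations of the numbers $\cL(X^iY^j)$ with $0\le i,j\le3$. These are symmetric in $i,j$ and vanish if $i+j$ is odd. This leaves six numbers:
$$\mu_j=\cL(h^j)\quad(0\le j\le3),\qquad \mu_0'=\cL(X^2),\qquad \mu_1'=\cL(X^2h).$$

Let $\cC$ consist of the Hermitian squares $\tau(\lambda-h)(\lambda'-h)$ with $\tau>0$, $|\lambda|>4$ and $\lambda'=\bar\lambda$. A polynomial relation among the six numbers on $\cC$ persists by analytic continuation to independent complex values of $\tau,\lambda,\lambda'$, so we treat these as independent variables. Integrating first in $y$, and writing $k=4/\lambda$, we find
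$$G(\lambda):=\int\frac{d\sigma}{\lambda-h}=\frac{2\,\bK(k)}{\pi\lambda},\qquad
H(\lambda):=\int\frac{X^2\,d\sigma}{\lambda-h}=\frac{8\,(\bK(k)-\bE(k))}{\pi\lambda k^2}.$$
By Lemma~\ref{le3.3}(b), applied to $\lambda$ and $\lambda'$ in turn, the seven functions $\tau$, $\lambda$, $\lambda'$, $G(\lambda)$, $H(\lambda)$, $G(\lambda')$, $H(\lambda')$ are algebraically independent. On the other hand,
$$\tau(\lambda'\mu_0-\mu_1)=G(\lambda),\qquad \tau(\lambda'\mu'_0-\mu'_1)=H(\lambda),$$
and the same holds with $\lambda$ and $\lambda'$ exchanged. Also $\cL(Q)=1$ and $\cL(hQ)=0$, that is,
$$\mu_2-(\lambda+\lambda')\mu_1+\lambda\lambda'\mu_0=\frac1\tau,\qquad \mu_3-(\lambda+\lambda')\mu_2+\lambda\lambda'\mu_1=0.$$
The function $\mu_2$ is positive on $\cC$. Therefore the field generated by the six numbers and $\lambda\lambda'$ contains $\lambda+\lambda'$ and $\tau$, and the seven functions above are algebraic over it. A field of transcendence degree seven with seven generators has independent generators. We conclude by Lemma~\ref{le3.2}. \qed

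\section{Interior orders on the bi-circle}\label{se5}
Fix $0<\nu_1<n$ and $0<\nu_2<m$. Let $\cP=z^{-\nu_1}w^{-\nu_2}\cP_{n,m}$ and $\cP^*=\{p^*:p\in\cP\}$. Both spaces contain $\Pi^{1,1}$, and $pq\in\Pi^{n,m}$ for $p\in\cP$, $q\in\cP^*$.

A nonzero element $p$ of either space defines a curve $Z_p$ of bidegree $(n,m)$ in $\Sigma=\Pset^1\times\Pset^1$. Let $\Lambda$ be the union of the four lines $z=0,\infty$ and $w=0,\infty$. We call a pair $(p,q)\in\cP\times\cP^*$ \emph{general} if $Z_p$ and $Z_q$ are smooth and $Z_p\cup Z_q\cup\Lambda$ has normal crossings. The general pairs form a nonempty Zariski open set.

\subsection{Vanishing cycles on the punctured curve}\label{ss5.1}
Fix a general pair $(p,q)$. Put $\Gamma=Z_q\cup\Lambda$, and let $U\subset\cP$ be the set of $p'$ for which $(p',q)$ is general. The punctured curves $Z_{p'}^\circ=Z_{p'}\setminus\Gamma$ form a locally trivial family over the connected set $U$. The compact curve $Z_p$ has genus $(n-1)(m-1)\ge1$, and the linear system of curves of bidegree $(n,m)$ is very ample. We use three classical facts. For the first two see \cite[Chapters 2 and 3]{V}.
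\begin{itemize}
\item[(L1)] The singular curves form an irreducible hypersurface whose general member has a single node. Moving it by an automorphism of $\Sigma$, we see that it is also transversal to $\Gamma$. A \emph{nodal loop} runs in $U$ from $p$ to a point near such a curve, circles the hypersurface once, and returns along the same path. It acts on $H_1(Z_p^\circ)$ by the Picard-Lefschetz formula $\gamma\mapsto\gamma+(\gamma\cdot\delta)\delta$, for a suitable sign convention. The \emph{vanishing cycle} $\delta$ is contractible in $\Sigma\setminus\Gamma$. The set $\Delta$ of all vanishing cycles is invariant under $\pi_1(U)$.
\item[(L2)] Since $H_1(\Sigma)=0$, the images of the vanishing cycles span $H_1(Z_p,\Qset)$. They are conjugate up to sign, so none is zero. No proper nonzero subspace of $H_1(Z_p,\Qset)$ is invariant under all nodal loops.
\item[(L3)] Any two punctures on the same component of $\Gamma$ are exchanged by a loop in $U$ which fixes all other punctures.
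\end{itemize}
Fact (L3) comes from the proof of the uniform position lemma \cite[Chapter III, \S1]{ACGH}. The action on the punctures of one component is doubly transitive, because the variety of curves with two marked points on that component is irreducible. A small loop around a general curve tangent to that component is a transposition. It fixes the other punctures, since by biduality the components and the singular points of $\Gamma$ have distinct dual hypersurfaces.

\begin{Lemma}\label{le5.1}
Let $\gamma\in H_1(Z_p^\circ)$ have nonzero image in $H_1(Z_p,\Qset)$. Let $\eta$ be a holomorphic $1$-form on $Z_p^\circ$ with at most simple poles at the punctures. If
\begin{equation}\label{5.1}
(\gamma\cdot\delta)\int_\delta\eta=0\quad\text{for all }\delta\in\Delta,
\end{equation}
then $\eta$ is a linear combination of $dz/z$, $dw/w$ and $dq/q$.
\end{Lemma}
\begin{proof}
First we show that the set $\Delta'=\{\delta\in\Delta:\int_\delta\eta\ne0\}$ is empty. Let $\delta'\in\Delta'$ and $\delta\in\Delta$ with $\delta'\cdot\delta\ne0$. The classes $\delta'+j(\delta'\cdot\delta)\delta$, $j\in\Zset$, lie in $\Delta$, and all but at most one lie in $\Delta'$. Hence $\delta\in\Span_\Qset\Delta'$. So $\Span_\Qset\Delta'$ is invariant under all nodal loops. Its image in $H_1(Z_p,\Qset)$ is a proper subspace, being orthogonal to $\gamma$ by \eqref{5.1}. By (L2) the image is zero and $\Delta'$ is empty.

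Thus $\eta$ has zero periods on $V=\Span_\Qset\Delta$. Let $\ell_x$ be a small loop around the puncture $x$. Consider a union of $n$ lines $z=\text{const}$ and $m$ lines $w=\text{const}$, in general position with respect to $\Gamma$. A nearby smooth curve has a neck at each of the $nm$ nodes. The hypersurface of singular curves has one smooth branch for each node $x$, with tangent hyperplane $\{g\in\cP:g(x)=0\}$. These branches are distinct, so each neck is a vanishing cycle.

The necks on one of the lines, together with the loops around the punctures near that line, bound a subsurface. Transporting this relation to $Z_p$, we get
\begin{equation}\label{5.2}
\sum_{x\in I}\ell_x\in V,\qquad \sum_{x\in I'}\ell_x\in V.
\end{equation}
Here $I$ consists of $m$ punctures on $Z_q$ and one on each of the lines $w=0,\infty$. The set $I'$ consists of $n$ punctures on $Z_q$ and one on each of the lines $z=0,\infty$.

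There are $2nm$ punctures on $Z_q$, $n$ on each line $w=0,\infty$, and $m$ on each line $z=0,\infty$. As $n,m\ge2$, for each component of $\Gamma$ one of the sets $I,I'$ contains some but not all of its punctures. The space $V$ is invariant under $\pi_1(U)$. Applying the transpositions in (L3) to \eqref{5.2} and subtracting, we find that $\ell_x-\ell_{x'}\in V$ whenever $x$ and $x'$ lie on the same component.

The residue of $\eta$ therefore depends only on the component, and by \eqref{5.2} these five residues satisfy two independent linear equations. The forms $dz/z$, $dw/w$, $dq/q$ also have zero periods on $V$, by (L1), and their residue vectors are linearly independent. Subtracting a combination of them from $\eta$ leaves a holomorphic form on $Z_p$ with zero periods on $\Delta$. By (L2) this form is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{th2.4}}
Let $\Omega$ be the set of $(p,q)\in\cP\times\cP^*$ with $|p-1|<1/2$ and $|q-1|<1/2$ on $\Tset^2$. It is open and convex, and on it the functional
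$$\cL_{p,q}(g)=\int_{\Tset^2}\frac{g}{pq}\,d\sigma,\qquad g\in\Pi^{n,m},$$
depends holomorphically on $(p,q)$. For $(p,p^*)\in\Omega$ the polynomial $z^{\nu_1}w^{\nu_2}p$ has order $\nu$.

Suppose that the theorem is false. Then a nonzero polynomial $F$ on the dual of $\Pi^{n,m}$ vanishes at all $\cL_{p,p^*}$ with $(p,p^*)\in\Omega$. Since $\{q=p^*\}$ is a real form of $\cP\times\cP^*$,
\begin{equation}\label{5.3}
F(\cL_{p,q})=0\quad\text{on }\Omega.
\end{equation}
Choose $F\neq0$ of least degree with this property. Its differential at $\cL_{p,q}$ is an element $f=f_{p,q}$ of $\Pi^{n,m}$. By minimality, $f\ne0$ on a dense open subset of $\Omega$. Differentiating \eqref{5.3} with respect to $p$ gives
\begin{equation}\label{5.4}
\int_{\Tset^2}\frac{f}{pq}\cdot\frac{g}{p}\,d\sigma=0\quad\text{for all }g\in\cP.
\end{equation}
We will show that $f=0$ on a dense open subset of $\Omega$, which is a contradiction.

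\smallskip
\emph{Step 1: the moments as periods.}
Let $(p,q)\in\Omega$ be general, and put $\omega_p=dz/(zD_wp)$ on $Z_p$. This is, up to sign, the residue of $p^{-1}\,dz\wedge dw/(zw)$. Since $\nu$ is interior, the latter form has no pole along $\Lambda$, so $\omega_p$ is holomorphic on $Z_p$. For $g\in\Pi^{n,m}$ the function $g/(pq)$ has poles only on $Z_p\cup Z_q$. Hence $g\omega_p/q$ has at most simple poles, all at the punctures.

Replace the circle $|z|=1$ by a nearby circle $|z|=\rho$, chosen so that no branch point of $Z_p$ or $Z_q$, and no crossing point of $Z_p\cup Z_q\cup\Lambda$, lies over it. The points of $Z_p$ with $|z|=\rho$, $|w|<1$ form a cycle $\gamma_p$ in $Z_p^\circ$. Define $\omega_q$ and $\gamma_q$ in the same way. Integrating over $w$ by residues, we obtain
\begin{equation}\label{5.5}
2\pi i\,\cL_{p,q}(g)=\int_{\gamma_p}\frac{g\,\omega_p}{q}+\int_{\gamma_q}\frac{g\,\omega_q}{p}+\int_{|z|=\rho}\frac{g}{pq}\Big|_{w=0}\,\frac{dz}{z}.
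\end{equation}
The same computation for $1/p$, which vanishes at $w=0$, gives
$$\int_{\gamma_p}\omega_p=2\pi i\int_{\Tset^2}\frac{d\sigma}{p}\ne0,$$
because $\operatorname{Re}p>0$ on $\Tset^2$. As $\omega_p$ is holomorphic, $\gamma_p$ is nonzero in $H_1(Z_p,\Qset)$.

\smallskip
\emph{Step 2: monodromy.}
Keep $q$ fixed. The right-hand side of \eqref{5.5} continues analytically along every path in $U$, by transporting the three cycles, and \eqref{5.3} is preserved. Consider a nodal loop with vanishing cycle $\delta$. The nodal curve is transversal to $\Gamma$, so near it the punctures on $Z_q$ and on the line $w=0$ do not collide. The last two cycles in \eqref{5.5} therefore return to themselves. After $j$ turns, $\cL_{p,q}$ becomes
$$\cL_{p,q}+j(\gamma_p\cdot\delta)\cL_\delta,\qquad\text{where }\cL_\delta(g)=\frac1{2\pi i}\int_\delta\frac{g\,\omega_p}{q}.$$
The value of $F$ at this point is a polynomial in $j$ which vanishes on $\Zset$. Its derivative at $j=0$ is $(\gamma_p\cdot\delta)\cL_\delta(f)$, and this must be zero. So Lemma~\ref{le5.1} applies to $\eta=f\omega_p/q$.

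\smallskip
\emph{Step 3: the form of $f$.}
Let $J=D_zp\,D_wq-D_wp\,D_zq\in\Pi^{n,m}$. On $Z_p$ we have
$$\frac{dz}{z}=D_wp\;\omega_p,\qquad \frac{dw}{w}=-D_zp\;\omega_p,\qquad \frac{dq}{q}=-\frac{J}{q}\,\omega_p.$$
Lemma~\ref{le5.1} thus yields constants $\lambda,\alpha,\beta$ with
$$f=\lambda J+q(\alpha D_zp+\beta D_wp)\quad\text{on }Z_p^\circ.$$
The roles of $p$ and $q$ are symmetric, so likewise $f=\lambda'J+p(\alpha'D_zq+\beta'D_wq)$ on $Z_q\setminus(Z_p\cup\Lambda)$. The two curves meet transversally in $(\Cset^*)^2$, and at a common point $J\ne0$. Hence $\lambda=\lambda'$. An element of $\Pi^{n,m}$ which vanishes on both curves is a constant multiple of $pq$. Therefore, for some constant $u$,
\begin{equation}\label{5.6}
\frac{f}{pq}=\lambda\frac{J}{pq}+\alpha\frac{D_zp}{p}+\beta\frac{D_wp}{p}+\alpha'\frac{D_zq}{q}+\beta'\frac{D_wq}{q}+u.
\end{equation}

\smallskip
\emph{Step 4: conclusion.}
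Substitute \eqref{5.6} in \eqref{5.4}, with $g$ running over the nine monomials of $\Pi^{1,1}$. This gives a homogeneous linear system for $(\lambda,\alpha,\beta,\alpha',\beta',u)$, whose matrix is defined and holomorphic on all of $\Omega$. Take $p=1+\varepsilon(z+w)$ and $q=p^*$. Divide the first function on the right of \eqref{5.6} by $\varepsilon^2$ and the next four by $\varepsilon$. As $\varepsilon\to0$, the six functions tend uniformly to
$$\frac wz-\frac zw,\quad z,\quad w,\quad -\frac1z,\quad -\frac1w,\quad 1.$$
These are linearly independent elements of $\Pi^{1,1}$. So the matrix has rank six for small $\varepsilon>0$, and hence on a dense open subset of $\Omega$. At the general pairs in this subset $f=0$, as required. \qed

\subsection{Proof of Corollary~\ref{co2.5}}
For $\nu=(\nu_1,0)$, the set $\cM_\nu$ is described in \cite[Section 2]{GIK} by \eqref{1.2} together with bounds on the dimensions of two invariant subspaces. It is therefore semialgebraic, and the other boundary points follow by symmetry. If $\min(n,m)=1$, every order lies on the boundary. By Lemma~\ref{le3.1}(b), membership in $\bigcup_\nu\cM_\nu$ then characterizes the Hermitian squares.

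Now let $\nu$ be interior. Apply Lemma~\ref{le3.2} to the space $\cX$ of all real elements of $\Pi^{n,m}$, using Theorem~\ref{th2.4}. It shows that every semialgebraic set containing $\cM_\nu$ also contains the moment vector of a positive irreducible $Q$. By Lemma~\ref{le3.1}(b), this is not the moment vector of a Hermitian square in $\Pi^{n,m}$. Both remaining assertions follow. \qed

\section{Matrix-valued functionals}\label{se6}
Call a continuous positive definite matrix weight $W$ on $\Tset$ a \emph{Bernstein-Szeg\H{o} weight of degree $n$} if $W^{-1}$ is a trigonometric polynomial of degree at most $n$. We need the following one-variable facts, in which the spaces $\cP_k$ are vector-valued.
\begin{itemize}
\item[(M1)] The moments in a positive definite block Toeplitz matrix with $n+1$ block rows belong to exactly one Bernstein-Szeg\H{o} weight of degree $n$. A weight is of this type if and only if $\cP_n\ominus z\cP_{n-1}$ is orthogonal to all monomials of positive degree. In that case, a polynomial orthogonal to $\cP_{n-1}$ is orthogonal to all monomials of degree less than $n$, including negative degrees. See \cite{DGK}.
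\item[(M2)] Let $C$ be positive definite and block Toeplitz with $m+1$ block rows of size $r$, and let $C'$ be its section with $m$ block rows. The matrices $C^{-1}-(0\oplus C'^{-1})$ and $C^{-1}-(C'^{-1}\oplus0)$ are positive semidefinite of rank $r$. Write them as $[P_iP_j^\dagger]$ and $[R_{m-i}^\dagger R_{m-j}]$ with $r\times r$ blocks. Then $P=\sum P_lw^l$ and $R=\sum R_lw^l$ are invertible for $|w|\le1$, and $(PP^\dagger)^{-1}=(R^\dagger R)^{-1}$ has moment matrix $C$, see \cite{DGK}. Conversely, for any such $P$ and $R$, the blocks of $C^{-1}$ and $C'^{-1}$ are sums of terms $P_iP_j^\dagger$ and $-R_i^\dagger R_j$, see \cite{GH}.
\item[(M3)] A positive semidefinite matrix trigonometric polynomial of degree at most $n$ and rank $r$ equals $\Theta\Theta^\dagger$, where $\Theta$ is a polynomial of degree at most $n$ with $r$ columns, see \cite{ESL}.
\end{itemize}

Regard the elements of $\cH_{n,m}$ as polynomials in $z$ with values in $\Cset^{(m+1)r}$. By (M1), the inner product is given by a unique Bernstein-Szeg\H{o} weight $W(z)$ of degree $n$. We use $W$ to extend it to all powers of $z$, and we write $\cH_{\infty,l}=\bigcup_k\cH_{k,l}$. For $s=0,1$, let $W_s$ be the principal block of $W$ which corresponds to $w^s,\dots,w^{s+m-1}$.

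\begin{Lemma}\label{le6.1}
$W_s$ is a Bernstein-Szeg\H{o} weight of degree $n$ if and only if $A_sT_s^jB_s=0$ for $0\le j<nr$.
\end{Lemma}
\begin{proof}
By (M1), $W_s$ is of this type if and only if $\cU_s\perp zw^s\cH_{\infty,m-1}$. Let $\pi$ be the orthogonal projection onto $\cG$, and let $Xg=\pi(zg)$ for $g\in\cG$. For $g\in\cH_{\infty,m}$, the last statement in (M1) gives $z(g-\pi g)\perp\cH_{n,m}$. Hence
$$\pi(zg)=X\pi g,\qquad \langle zg,u\rangle=\langle z\pi g,u\rangle\quad\text{for }u\in\cU_s.$$
The condition therefore becomes $\cU_s\perp z\cN$, where
$$\cN=\pi(w^s\cH_{\infty,m-1})=\sum_{j\ge0}X^j\cG_s.$$
Since $\cG_s+z\cG_s=\cG_s\oplus\cY_s$, we have $\cG_s+X\cG_s=\cG_s\oplus\ran B_s$. Also $X-T_s$ maps $\cE_s$ into $\cG_s$. It follows that
$$\cN=\cG_s\oplus\sum_{j\ge0}T_s^j\ran B_s.$$
By definition $\cU_s\perp z\cG_s$, so the condition says that $A_sT_s^jB_s=0$ for all $j\geq0$. As $\dim\cE_s=nr$, the Cayley-Hamilton theorem completes the proof.
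\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2.6}]
Assume (i). For $z\in\Tset$, let $C(z)$ and $C'(z)$ be the moment matrices of $(PP^\dagger)^{-1}$ in the variable $w$, with $m+1$ and $m$ block rows. By (M2), their inverses are trigonometric polynomials of degree at most $n$ in $z$. Uniqueness in (M1) gives $W=C$, so $W_0=W_1=C'$. Lemma~\ref{le6.1} now yields (ii).

Assume (ii). Then $W_0$ and $W_1$ are Bernstein-Szeg\H{o} weights of degree $n$. They have the same moments up to order $n$, so they coincide. This means that $W(z)$ is block Toeplitz for every $z\in\Tset$. The matrices $W^{-1}-(0\oplus W_0^{-1})$ and $W^{-1}-(W_0^{-1}\oplus0)$ are positive semidefinite trigonometric polynomials of degree at most $n$ and rank $r$. By (M3) they equal $[P_iP_j^\dagger]$ and $[V_iV_j^\dagger]$, where $P_i(z)$ and $V_i(z)$ are polynomials of degree at most $n$. For $z\in\Tset$ put
$$P(z,w)=\sum_{l=0}^mP_l(z)w^l,\qquad R(z,w)=z^n\sum_{l=0}^mV_{m-l}(z)^\dagger w^l.$$
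Both are polynomials of degree at most $(n,m)$. Applying (M2) for each $z\in\Tset$, we see that they are invertible for $|w|\le1$, that $PP^\dagger=R^\dagger R$ on $\Tset^2$, and that the moments of $(PP^\dagger)^{-1}$ in $w$ are the blocks of $W(z)$. Integration in $z$ gives (i).
\end{proof}

\section{An example}\label{se7}
Let $u=5-(z+1/z)(w+1/w)$ and $Q=u^2+t$, where $t>-1$ and $t\neq0$. Then $Q$ is positive of degree $(2,2)$. The space $\cV$ has the basis
$$\xi_0=\frac{\nabla Q}{Q},\qquad \xi_1=\frac{2\nabla u}{Q}.$$
Here $M_{\xi_0}$ is the identity and $M_{\xi_1}\xi_1=-\xi_0/t$. Hence $\cV_{\rm odd}=\cV$ and
$$\cS(x\xi_0+y\xi_1)=2x^2-\frac{2}{t}\,y^2.$$
For $-1<t<0$ the signature is $2$, and $Q$ is not a Hermitian square. For $t>0$ the signature is $0$, and Remark~\ref{re4.2} gives the factors $p=zw(u\pm i\sqrt t)$, which are the only ones in $\cP_{2,2}$ up to unimodular constants. Both have the interior order $(1,1)$, so this factorization is not detected by \eqref{1.2} in either ordering of the variables. In this degree, Theorem~\ref{th2.1} uses the moments of level $(4,4)$, and by Theorem~\ref{th2.3}(b) no condition of level $(3,3)$ can take its place.

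\end{document}
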